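\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem*{quest}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\operatorname{int}}

\begin{document}
\title{Splicings, Open Embeddings and\\ the Stable Classification of M-Polyfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{M-Polyfolds and Stabilization}

Hofer, Wysocki and Zehnder introduced M-polyfolds in \cite{HWZ1,HWZ} in order to do calculus on spaces of maps whose domains degenerate. The local models are images of sc-smooth retractions, and their tangent spaces can change dimension or isomorphism type from point to point. The retractions in the original definition \cite{HWZ1}, in the constructions of \cite{HWZ}, and in Gromov--Witten theory \cite{HWZGW} are of a partially linear kind, called splicings.

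It is natural to ask how many new spaces arise in this way. In Section 1.2 of \cite{HWZ} the authors ask whether an M-polyfold with Hilbert models can be covered by one chart. For classical Hilbert manifolds far more is known. They are open subsets of Hilbert space, and they are determined up to diffeomorphism by their homotopy types \cite{BK,EE,Mo}.

We prove that both theorems hold for M-polyfolds built on splicings, after multiplication by a suitable sc-Hilbert space $H$. The results are the following.

\begin{itemize}
\item The product $X\times H$ is sc-diffeomorphic to an \emph{open subset} of $H$. All retractions and all transition maps disappear at once.
\item The products $X\times H$ and $Y\times H$ are sc-diffeomorphic if and only if $X$ and $Y$ are homotopy equivalent. Jumps of dimension, exotic smooth structures and the choice of exponential weights leave no trace.
\item Every strong bundle becomes trivial when $H$ is added to its fibers. Hence a polyfold Fredholm section over $X$ can be replaced by a single map from an open subset of $H$ into $H$, with the same zeros, kernels and cokernels.
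\end{itemize}

The factor $H$ cannot be omitted, as Example \ref{ex} shows. We do not treat boundaries with corners. For retractions which are not splicings we reduce the first two statements to a local condition, which is necessary and sufficient for the first. We leave open whether that condition always holds.

This chapter contains the definitions and the statements. Chapter 2 is devoted to the analysis. Its main result is a canonical sc-smooth deformation which slides a nonlinear diffeomorphism off to infinity. Chapter 3 contains the global constructions, and the appendix collects what we need about partitions of unity.

\subsection{Splicings and Stable Sc-Hilbert Spaces}

We use the language of \cite{HWZ}. An sc-Hilbert space is a nested sequence $E=E_0\supset E_1\supset\cdots$ of Hilbert spaces with compact inclusions, such that $E_\infty=\bigcap E_m$ is dense in each $E_m$. We normalize the norms so that $|\cdot|_m\le|\cdot|_{m+1}$, and write $E^1$ for the scale $(E_{m+1})_{m\ge0}$. Topological terms refer to level $0$ unless another level is named. The symbol $\cong$ denotes a linear sc-isomorphism or an sc-diffeomorphism.

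A map $f:U\to F$ on an open set $U\subset E$ is $\ssc^0$ if it maps $U_m=U\cap E_m$ continuously into $F_m$ for all $m$. It is $\ssc^1$ if, in addition, $f:U_1\to F_0$ is differentiable, its derivatives extend to bounded operators $Df(x):E_0\to F_0$, and $Tf(x,h)=(f(x),Df(x)h)$ is $\ssc^0$ on $TU=U^1\times E$. It is $\ssc^{k+1}$ if it is $\ssc^1$ and $Tf$ is $\ssc^k$. Besides the chain rule we use three facts from Section 2.1 of \cite{HWZ}.
\begin{itemize}
\item[(F1)] If $f$ is $\ssc^1$, then $f:U_{m+1}\to F_m$ is $C^1$ for every $m$.
\item[(F2)] If $f:U\to F$ is $\ssc^k$, then so is $f:U^1\to F^1$.
\item[(F3)] A map $U\to\R^N$ which is $C^\infty$ on level $0$ is sc-smooth.
\end{itemize}

\emph{Throughout, M-polyfolds are second countable, metrizable and without boundary, and all model spaces, including those of bundles, are sc-Hilbert spaces.}

\begin{defn}
Let $P$ be an open subset of an sc-Hilbert space $Q$. A \emph{splicing} is a family of linear projections $\pi_p:F\to F$, $p\in P$, such that $(p,e)\mapsto\pi_pe$ is sc-smooth. Its \emph{core} is the retract
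$$K=\{(p,e)\in P\times F\mid \pi_pe=e\}.$$
An M-polyfold is \emph{built on splicings} if it has an atlas whose local models are open subsets of cores.
\end{defn}

We turn to the stabilizing spaces. Put $w_n=\log(n+3)$ for $n\in\N_0$. Given sc-Hilbert spaces $E^{(n)}$, we denote by $\Lambda_nE^{(n)}$ the scale whose level $m$ consists of the sequences $v=(v_n)_{n\ge0}$, $v_n\in E^{(n)}_m$, for which
\begin{equation}\label{norm}
\|v\|_m^2=\sum_{n\ge0}\ \sum_{i=0}^m w_n^{2(m-i)}\,|v_n|_i^2
\end{equation}
is finite. If all $E^{(n)}$ are equal to $E$, we write $\Lambda E$. It will be important that the top term $i=m$ carries no weight.

\begin{defn}
An sc-Hilbert space $H\ne\{0\}$ is \emph{stable} if $\Lambda H\cong H$. A statement holds for \emph{all large stable} $H$ if there is a countable family of sc-Hilbert spaces such that it holds for every stable $H$ which contains each member of the family as an sc-direct summand.
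\end{defn}

By Lemma \ref{basic}, every countable family is contained in a stable space in this way. In the theorems below the family comes from a countable atlas.

\subsection{Open Embeddings and Classification}

The first result is local.

\begin{thm}[Absorption]\label{thmA}
Let $K\subset P\times F$ be the core of a splicing. Then there is an sc-diffeomorphism $K\times\Lambda F\to P\times\Lambda F$ which covers the identity of $P$ and is linear in the fibers.
\end{thm}

We call an M-polyfold \emph{stably flat} if every point has an open neighborhood whose product with some sc-Hilbert space is sc-diffeomorphic to an open subset of an sc-Hilbert space. Every M-polyfold built on splicings, in particular every sc-manifold, is stably flat by Theorem \ref{thmA}. The next two theorems are the main results of the paper.

\begin{thm}[Open Embedding]\label{thmB}
Let $X$ be an M-polyfold built on splicings or, more generally, a stably flat M-polyfold. Then for all large stable $H$ the product $X\times H$ is sc-diffeomorphic to an open subset of $H$.
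\end{thm}

Stable flatness is obviously necessary for the conclusion. The theorem also exhibits $X$ as the image of a single retraction which is the projection of a trivial bundle.

\begin{thm}[Classification]\label{thmC}
Let $X$ and $Y$ be M-polyfolds built on splicings or, more generally, stably flat M-polyfolds. Then for all large stable $H$ and every homotopy equivalence $f:X\to Y$ there is an sc-diffeomorphism
$$X\times H\to Y\times H$$
homotopic to $f\times\id$. In particular, $X\times H\cong Y\times H$ if and only if $X$ and $Y$ are homotopy equivalent.
\end{thm}

Here $f$ is only required to be continuous on level $0$. The resulting diffeomorphism respects all levels.

\begin{examp}\label{ex}
The retract of Example 1.22 in \cite{HWZ} has a one-dimensional part and a two-dimensional part, so it is not a manifold. It is a contractible core, and by Theorem \ref{thmC} its product with $H$ is sc-diffeomorphic to $H$.

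The same holds for the gluing retract $\mathcal O$ of Section 1.3 in \cite{HWZ}, which describes maps on cylinders $Z_a$ that break apart at $a=0$. For the bounded weights $\delta_m<2\pi$ used in applications, $\mathcal O$ itself is not an sc-manifold. Indeed, its tangent space at $(a,0)$, $a\ne0$, is $\C\oplus H^{3}(Z_a)$, which satisfies the interpolation inequalities $|u|_m^2\le C_m|u|_{m-1}|u|_{m+1}$. A bounded strictly increasing sequence is not convex, so $2\delta_m>\delta_{m-1}+\delta_{m+1}$ for some $m$. Translating a bump function along a half-cylinder shows that the inequality with this $m$ fails in the tangent space at $(0,0)$. In a connected sc-manifold, however, the tangent spaces at all smooth points are sc-isomorphic.
\end{examp}

We know of no earlier classification of M-polyfolds or sc-manifolds. The linear scales have been studied by Frauenfelder \cite{Fr} and Kang \cite{Ka}. The closest relatives of our theorems are topological: the open embedding and stable classification theorems of Henderson \cite{He1,He2,He3}, and the factor theorem of Toru\'nczyk \cite{To}.

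Several classical ideas enter the proofs. Theorem \ref{thmA} is Eilenberg's swindle. As in Henderson's work, Theorem \ref{thmB} is deduced from the stable triviality of the tangent microbundle, and Lemma \ref{retr} follows the pattern of Hanner's gluing of neighborhood retractions \cite{Han}. Theorem \ref{thmC} combines a shearing trick of Klee \cite{Kl} with an infinite repetition in the spirit of Mazur \cite{Ma}.

The usual tools for trivializing the tangent microbundle are not available. There is no inverse function theorem in sc-calculus, and the differential of an sc-diffeomorphism need not be continuous in the operator norm \cite{FZW}. Thus we cannot appeal to tubular neighborhoods or to Kuiper's theorem. Nor can we apply a transition map to infinitely many coordinates at once, since on the top level it is merely continuous and need not preserve square summability.

We apply the transition map to \emph{one} coordinate, and let that coordinate travel to infinity. This is a nonlinear relative of the Dixmier--Douady contraction \cite{DD} and of the traveling bump in Example 1.22 of \cite{HWZ}. The norms \eqref{norm} are chosen so that the deformation stays sc-smooth at its end point.

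\begin{quest}
Is every sc-smooth retract stably flat? If so, Theorems \ref{thmB} and \ref{thmC} hold for all M-polyfolds.
\end{quest}

\subsection{Strong Bundles and Fredholm Sections}

Strong bundles and Fredholm sections are understood as in Section 1.4 of \cite{HWZ}. We denote by $X\triangleleft F$ the trivial strong bundle with fiber $F$. A fiberwise linear map $X\triangleleft F\to X\triangleleft G$ is a strong bundle map if it is sc-smooth as a map $X\times F^i\to X\times G^i$ for $i=0$ and for $i=1$. The next theorem needs no hypothesis on the retractions.

\begin{thm}\label{thmD}
Let $W\to X$ be a strong bundle over an M-polyfold. Then for all large stable $H$ the strong bundle $W\oplus(X\triangleleft H)$ is isomorphic to $X\triangleleft H$.
\end{thm}

\begin{cor}\label{corE}
Let $f$ be a Fredholm section of a strong bundle $W\to X$, where $X$ is built on splicings. For all large stable $H$, the section
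$$\hat f(x,h)=(f(x),h)$$
over $X\times H$ is Fredholm. It is carried by an isomorphism of strong bundles to a section of $U\triangleleft H$, that is, to a map $U\to H$, where $U\subset H$ is open. The zero set of $\hat f$ is $f^{-1}(0)\times\{0\}$, and at corresponding zeros the linearizations of $f$ and $\hat f$ have the same kernels and cokernels.
\end{cor}

The corollary applies, for instance, to the Cauchy--Riemann section over the space of maps between breaking cylinders in Section 1.5 of \cite{HWZ}.

\section{Sc-Smoothness on Sequence Spaces}

\subsection{The Spaces $\Lambda E$}

We write $wv=(w_nv_n)_n$. The definition \eqref{norm} gives the identity
\begin{equation}\label{ident}
\|v\|_{m+1}^2=\|wv\|_m^2+\sum_n|v_n|_{m+1}^2 .
\end{equation}
We shall often move entries. Let $\sigma$ be an injective map from a subset of $\N_0$ to $\N_0$ for which $w_{\sigma(n)}/w_n$ is bounded. Then putting $v_n$ into the place $\sigma(n)$, and zeros into all other places, is an sc-operator on $\Lambda E$.

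\begin{lem}\label{basic}
\mbox{}
\begin{itemize}
\item[(1)] $\Lambda_nE^{(n)}$ is an sc-Hilbert space.
\item[(2)] The inclusion $(\Lambda E)^1\to\Lambda(E^1)$ and the map $w:(\Lambda E)^1\to\Lambda E$ are sc-operators. The level $m$ norm of $v$ in $(\Lambda E)^1$ is equivalent to the level $m$ norm of $(v,wv)$ in $\Lambda(E^1)\oplus\Lambda E$.
\item[(3)] The spaces $E\oplus\Lambda E$, $\Lambda E\oplus\Lambda E$ and $\Lambda(\Lambda E)$ are sc-isomorphic to $\Lambda E$.
\item[(4)] If $H$ is stable and $F$ is a summand of $H$, then $F\oplus H\cong\Lambda F\oplus H\cong H$. This applies to $F=\R$ and to $F=H$.
\item[(5)] The space $\Lambda(\R\oplus\Lambda_nE^{(n)})$ is stable and has each $E^{(n)}$ as a summand.
\end{itemize}
\end{lem}

\begin{proof}
Finite sequences of smooth vectors are dense on every level. The truncations $v\mapsto(v_0,\dots,v_N,0,\dots)$ are compact from level $m+1$ to level $m$. By \eqref{ident} they differ from the inclusion by at most $1/w_{N+1}$ in norm. This proves (1). Part (2) is read off from \eqref{norm} and \eqref{ident}.

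The first two isomorphisms in (3) are the shift and the splitting into even and odd places. For the third, the square of the level $m$ norm of a double sequence $(v_{nk})$ in $\Lambda(\Lambda E)$ is equivalent to
$$\sum_{n,k}\sum_{i\le m}\max(w_n,w_k)^{2(m-i)}|v_{nk}|_i^2 .$$
Cantor's bijection $c:\N_0^2\to\N_0$ satisfies $\max(n,k)\le c(n,k)\le(n+k+1)^2$. Hence $w_{c(n,k)}$ lies between $\max(w_n,w_k)$ and $3\max(w_n,w_k)$, and reindexing by $c$ is an sc-isomorphism.

If $H\cong F\oplus F'$, then $H\cong\Lambda H\cong\Lambda F\oplus\Lambda F'$, so (4) follows from (3). The line spanned by a nonzero smooth vector is a summand of $H$, by means of the orthogonal projection on level $0$. Part (5) also follows from (3).
\end{proof}

\subsection{Maps Acting Entry by Entry}

We begin with a criterion for differentiability.

\begin{lem}\label{crit}
Let $U\subset E$ be open. Let $N:U\to\Lambda F$ and $A:TU\to\Lambda F$ be $\ssc^0$, with $A(x,h)$ linear in $h$. If every entry $N_n$ is $\ssc^1$ with $DN_n(x)h=A_n(x,h)$, then $N$ is $\ssc^1$ and $DN(x)h=A(x,h)$.
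\end{lem}

\begin{proof}
For $x\in U_1$ and small $h\in E_1$ we have $N(x+h)-N(x)=\int_0^1A(x+\tau h,h)\,d\tau$ on level $0$, because this holds in every entry. Therefore
$$\frac{\|N(x+h)-N(x)-A(x,h)\|_0}{|h|_1}\le\sup_{0\le\tau\le1,\ |\eta|_1=1}\|A(x+\tau h,\eta)-A(x,\eta)\|_0 .$$
The unit sphere of $E_1$ is relatively compact in $E_0$, and $A$ is continuous on $U_1\times E_0$. So the right-hand side tends to $0$ with $|h|_1$.
\end{proof}

Let $P\subset Q$ be open and let $B$ be a convex open neighborhood of $0$ in $G$. The set $\Lambda B$ of those $v\in\Lambda G$ whose entries all lie in $B$ is open, since $v_n\to0$.

\begin{prop}\label{entry}
Let $f:P\times B\to F$ be sc-smooth with $f(p,0)=0$. Let $\alpha_n:\R\to\R$ be smooth functions satisfying
\begin{equation}\label{adm}
\sup_{s}|\alpha_n^{(l)}(s)|\le C_l\,w_n^{\,l}\qquad\text{for all }n,l\ge0 .
\end{equation}
Assume one of the following.
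\begin{itemize}
\item[(a)] $B=G$, and $f$ is linear in its second variable.
\item[(b)] Every $s\in\R$ lies in at most three of the sets $\supp\alpha_n$.
\end{itemize}
Then the map
$$N_{\alpha,f}:\R\times P\times\Lambda B\to\Lambda F,\qquad (s,p,v)\mapsto\bigl(\alpha_n(s)f(p,v_n)\bigr)_n$$
is sc-smooth.
\end{prop}

\begin{proof}
We prove by induction the statement
\begin{itemize}
\item[$(\mathbf S_k)$] For all data as in the proposition, $N_{\alpha,f}$ is $\ssc^k$.
\end{itemize}

To prove $(\mathbf S_0)$, fix $m$ and a compact subset $\mathcal C$ of level $m$ of the domain. Let $P'\subset P_m$ be its projection. Every entry of $N_{\alpha,f}$ is continuous on level $m$. It therefore suffices to show that the level $m$ norms of the tails of $N_{\alpha,f}$ tend to $0$ uniformly on $\mathcal C$. The tails of $v$ have this property, by compactness.

Let $i<m$. The map $(p,y,\eta)\mapsto Df(p,y)(0,\eta)$ is continuous from $P_m\times B_m\times G_i$ to $F_i$ and linear in $\eta$. So its operator norm is locally bounded. By (F1), the mean value inequality and $f(p,0)=0$, there are $C,\delta>0$ with
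\begin{equation}\label{lip}
|f(p,y)|_i\le C|y|_i\qquad\text{for }p\in P',\ |y|_m\le\delta,\ i<m .
\end{equation}
If $n_0$ is large, then $|v_n|_m\le\delta$ on $\mathcal C$ for all $n\ge n_0$. Hence the terms with $i<m$ in the tail of $N_{\alpha,f}$ are bounded by a constant times the corresponding terms for $v$.

It remains to treat $i=m$. In case (a), continuity and linearity give \eqref{lip} for $i=m$ as well. In case (b) we use that the top terms carry no weight:
$$\sum_{n\ge n_0}|\alpha_n(s)f(p,v_n)|_m^2\le3C_0^2\sup_{n\ge n_0}|f(p,v_n)|_m^2 .$$
This tends to $0$ uniformly on $\mathcal C$, because $f$ is continuous on level $m$ and vanishes on the compact set $P'\times\{0\}$. We have proved $(\mathbf S_0)$.

Assume $(\mathbf S_k)$. Differentiating $N_{\alpha,f}$ entry by entry in the direction $(\sigma,q,\eta)$ gives
$$A=\bigl(\alpha_n(s)\,Df(p,v_n)(q,\eta_n)\bigr)_n+\sigma\cdot w\,\Bigl(\frac{\alpha_n'(s)}{w_n}\,f(p,v_n)\Bigr)_n .$$

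Regard $Df$ as a map with parameter $(p,q)\in P^1\times Q$ and variable $(y,\eta)\in B^1\times G$. It is sc-smooth and vanishes at $(y,\eta)=0$. In case (a) it is linear in $(y,\eta)$. The first summand of $A$ is thus $N_{\alpha,Df}$ composed with the sc-operator $(\Lambda G)^1\oplus\Lambda G\to\Lambda(G^1\oplus G)$. It is $\ssc^k$ by $(\mathbf S_k)$.

The functions $\alpha_n'/w_n$ again satisfy \eqref{adm}, and they inherit (b). By $(\mathbf S_k)$ and (F2), the map $N_{\alpha'/w,f}$ is $\ssc^k$ from the shifted domain into $(\Lambda F)^1$. Since $w:(\Lambda F)^1\to\Lambda F$ is an sc-operator, the second summand of $A$ is $\ssc^k$ as well.

Lemma \ref{crit} now shows that $N_{\alpha,f}$ is $\ssc^1$ with derivative $A$. Its tangent map is $\ssc^k$ by (F2) and the above. This proves $(\mathbf S_{k+1})$.
\end{proof}

\subsection{Sliding a Diffeomorphism to Infinity}\label{slide-sec}

Choose a smooth function $\theta:\R\to[0,\pi/2]$ which is $0$ on $(-\infty,0]$ and $\pi/2$ on $[1,\infty)$. Define
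$$e_0(t)=\cos\theta(t),\qquad e_k(t)=\sin\theta(t-k+1)\cos\theta(t-k)\quad(k\ge1).$$
Then $\sum_ke_k^2=1$, and $\supp e_k\subset[k-1,k+1]$ for $k\ge1$.

Put $n_k=2^{k^2}-1$. Then $n_0=0$, and $w_{n_k}$ is comparable to $(k+2)^2$. We set
$$\alpha_{n_k}(s)=e_k(1/s-1)\quad\text{for }s>0,\qquad\alpha_{n_k}(s)=0\quad\text{for }s\le0,$$
and $\alpha_n=0$ for all other $n$. On the support of $\alpha_{n_k}$ we have $1/s\le k+2$, so that $|\alpha_{n_k}^{(l)}|\le C_l(k+2)^{2l}$. Hence \eqref{adm} and (b) hold.

For $v\in\Lambda G$ let $\ell_sv=\sum_n\alpha_n(s)v_n\in G$. Then $|\ell_sv|_0\le\|v\|_0$. Given a germ $g:(G,0)\to(G,0)$, we define the germ $\Gamma_s(g):(\Lambda G,0)\to(\Lambda G,0)$ by
$$\Gamma_s(g)(v)=v+\Bigl(\alpha_n(s)\bigl[g(\ell_sv)-\ell_sv\bigr]\Bigr)_n .$$

\begin{prop}\label{slide}
\mbox{}
\begin{itemize}
\item[(1)] $\Gamma_0(g)=\id$, and $\Gamma_1(g)(v)=(g(v_0),v_1,v_2,\dots)$.
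\item[(2)] $\Gamma_s(\id)=\id$, and $\Gamma_s(g'\circ g)=\Gamma_s(g')\circ\Gamma_s(g)$.
\item[(3)] If $(p,y)\mapsto g_p(y)$ is sc-smooth near $P\times\{0\}$ and $g_p(0)=0$, then $(s,p,v)\mapsto\Gamma_s(g_p)(v)$ is sc-smooth near $\R\times P\times\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Part (1) is clear. For $s>0$ we have $\sum\alpha_n(s)^2=1$, and therefore $\ell_s\circ\Gamma_s(g)=g\circ\ell_s$. This gives (2) for $s>0$. For $s\le0$ all the maps in (2) are the identity.

Part (3) is local, so we may assume that $f(p,y)=g_p(y)-y$ is defined on $P\times B$, where $B$ is an open ball around $0$. Let $L(s,v)\in\Lambda G$ be the sequence having the entry
$$\sum_{|l-k|\le1}\alpha_{n_l}(s)\,v_{n_l}$$
in the place $n_k$, and zeros elsewhere. It is obtained from $(\alpha_n(s)v_n)_n$ by a sum of three operators which move entries between places of comparable weight. So $L$ is sc-smooth by Proposition \ref{entry}.

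Every entry of $L(s,v)$ has level $0$ norm at most $\|v\|_0$. Moreover, the entry in the place $n_k$ equals $\ell_sv$ whenever $\alpha_{n_k}(s)\ne0$. For $\|v\|_0$ less than the radius of $B$ we conclude that
$$\Gamma_s(g_p)(v)=v+N_{\alpha,f}\bigl(s,p,L(s,v)\bigr).$$
The assertion follows from Proposition \ref{entry} and the chain rule.
\end{proof}

\section{Global Constructions}

\subsection{Absorbing a Splicing, Proof of Theorem \ref{thmA}}

For $(p,e)\in K$ and $h\in\Lambda F$ we define $z\in\Lambda F$ by
\begin{equation}\label{sw1}
z_0=e+(1-\pi_p)h_0,\qquad z_n=\pi_ph_{n-1}+(1-\pi_p)h_n\quad(n\ge1).
\end{equation}
Since $\pi_p$ is a projection, these equations are equivalent to
\begin{equation}\label{sw2}
e=\pi_pz_0,\qquad h_n=(1-\pi_p)z_n+\pi_pz_{n+1}\quad(n\ge0).
\end{equation}
Both maps are built from shifts and from $(p,v)\mapsto(\pi_pv_n)_n$. The latter is sc-smooth by Proposition \ref{entry}(a), with $\alpha_n=1$. This proves Theorem \ref{thmA}. \hfill$\blacksquare$

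\subsection{Moving Charts, Proof of Theorem \ref{thmB}}

Let $X$ be stably flat. Cover it by countably many open sets $O$ for which $O\times G$ is sc-diffeomorphic to an open subset of a space $G'$. Let $H$ be stable and contain all these $G$ and $G'$ as summands. By Lemma \ref{basic}(4), the product $O\times H\cong O\times G\times H$ is sc-diffeomorphic to an open subset of $G'\oplus H\cong H$. Thus
$$M=X\times H$$
is an sc-manifold modeled on $H$, and $M\cong M\times H$. We have to embed $M\times H$ as an open subset of $H$.

Fix a smooth function $\lambda:\R\to[0,1]$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[\frac34,\infty)$. By Lemma \ref{pou} there are charts $\varphi_i:W_i\to H$ of $M$, $i\ge1$, and a locally finite sc-smooth partition of unity with $\supp\psi_i\subset W_i$. Put
$$\rho_i=\lambda\Bigl(\psi_i\Big/\sum_l\psi_l^2\Bigr).$$
The supports of the $\rho_i$ form a locally finite family, and $\supp\rho_i\subset W_i$. Since $\max_i\psi_i\ge\sum_l\psi_l^2$, the open sets $\inn\{\rho_i=1\}$ cover $M$. We define the sc-smooth map
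$$j:M\to J:=\Lambda(\R\oplus H),\qquad j(x)=\bigl(\rho_i(x),\,\rho_i(x)\varphi_i(x)\bigr)_{i\ge1},$$
numbering the places of $J$ from $1$.

\begin{lem}\label{retr}
There are an open neighborhood $\mathcal U$ of $j(M)$ in $J$ and an sc-smooth map $r:\mathcal U\to M$ with $r\circ j=\id$.
\end{lem}

\begin{proof}
Write $u=(a_i,b_i)_i$ for the points of $J$. By the $i$-th step we mean the operation
$$y\mapsto\varphi_i^{-1}\Bigl(\bigl(1-\lambda(a_i)\bigr)\varphi_i(y)+\lambda(a_i)\,b_i/a_i\Bigr),$$
wherever it is defined.

Fix $x\in M$. Let $I$ be the finite set of indices with $\rho_i(x)\ge\frac12$, and choose $i_0$ with $\rho_{i_0}(x)=1$. For $u$ near $j(x)$ we have $\lambda(a_{i_0})=1$, while $a_i>0$ for $i\in I$ and $\lambda(a_i)=0$ for $i\notin I$. Start with $y=\varphi_{i_0}^{-1}(b_{i_0}/a_{i_0})$ and perform the steps $i\in I$, $i>i_0$, in increasing order. At $u=j(x)$ every step returns $x$. The result is therefore defined and sc-smooth for $u$ near $j(x)$.

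A step with $\lambda(a_i)=0$ does nothing, and a step with $\lambda(a_i)=1$ forgets its input. Hence the result is also obtained by starting at the largest index with $\lambda(a_i)=1$ and performing the later steps with $\lambda(a_i)\ne0$. This description involves only $u$. So the locally defined maps agree on overlaps and define $r$.
\end{proof}

\begin{defn}
Let $\Omega\subset M$ be open and let $G$ be an sc-Hilbert space. A \emph{moving chart} over $\Omega$ with auxiliary space $G$ is an sc-diffeomorphism
$$(x,y,h)\mapsto\bigl(x,T_x(y,h)\bigr)$$
from a neighborhood of $\Delta=\{(x,x,0)\}$ in $\Omega\times M\times G$ onto a neighborhood of $\Omega\times\{0\}$ in $\Omega\times(H\oplus G)$, such that $T_x(x,0)=0$. Moving charts which agree near $\Delta$ are identified.
\end{defn}

Moving charts over the members of an open cover which agree on the overlaps can be glued. Indeed, a section of a sheaf over a closed subset of a metrizable space extends to a neighborhood \cite[II.3.3]{Go}. We apply this to the germs of the maps and to the germs of their inverses. The two extensions are inverse to each other on smaller neighborhoods.

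\begin{prop}\label{moving}
There is a moving chart over all of $M$ with auxiliary space $\Lambda H$.
\end{prop}

\begin{proof}
Let $G_k=H\oplus\dots\oplus H$ be the space of the first $k$ entries of $\Lambda H$, and let $\Omega_k=\bigcup_{i\le k}\inn\{\rho_i=1\}$. We construct moving charts $T^k$ over $\Omega_k$, with auxiliary space $G_k$, such that
\begin{equation}\label{compat}
T^k=T^{k-1}\times\id_H\qquad\text{over }\Omega_{k-1}\setminus\supp\rho_k .
\end{equation}
There is nothing to do for $k=0$, since $\Omega_0$ is empty.

Suppose that $T^{k-1}$ is given, and put $G=H\oplus G_{k-1}\cong H$. The sequences in $\Lambda G$ with vanishing entry $v_0$ form a space isomorphic to $H$. We fix such an isomorphism and identify
$$\Lambda G=G\oplus H=H\oplus G_k .$$
Under this identification $\Gamma_1(g)=g\times\id_H$.

Over $W_k$ we have the moving chart $S_x(y,h)=(\varphi_k(y)-\varphi_k(x),h)$ with auxiliary space $G_{k-1}$. For $x\in W_k\cap\Omega_{k-1}$ the germs
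$$g_x=T^{k-1}_x\circ S_x^{-1}:(G,0)\to(G,0)$$
and their inverses form sc-smooth families. We define
$$
T^k_x=\begin{cases}
\Gamma_{1-\rho_k(x)}(g_x)\circ(S_x\times\id_H)&\text{for }x\in W_k\cap\Omega_{k-1},\\
T^{k-1}_x\times\id_H&\text{for }x\in\Omega_{k-1}\setminus\supp\rho_k,\\
S_x\times\id_H&\text{for }x\in\inn\{\rho_k=1\}.
\end{cases}
$$
The three open sets cover $\Omega_k$. The first line is a moving chart by Proposition \ref{slide}(2) and (3). It agrees with the other two lines on the overlaps by Proposition \ref{slide}(1), and the last two sets are disjoint. This completes the induction.

Every point of $M$ has a neighborhood which, for some $k$, lies in $\Omega_k$ and misses $\supp\rho_l$ for all $l>k$. Over this neighborhood let $T$ be the product of $T^k$ with the identity on the remaining entries of $\Lambda H$. By \eqref{compat} these moving charts agree on overlaps.
\end{proof}

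Let $T$ be the moving chart of Proposition \ref{moving}, with domain $\mathcal N$ and image $\mathcal N'$. We define
$$\Theta(y,v,h)=\bigl(u,\,T_{r(u)}(y,h)\bigr),\qquad u=j(y)+v,$$
on the set of those $(y,v,h)\in M\times J\times\Lambda H$ for which $u\in\mathcal U$ and $(r(u),y,h)\in\mathcal N$. This set is open, and it contains $M\times\{0\}\times\{0\}$ because $r\circ j=\id$.

The map $\Theta$ is a bijection onto the open set
$$\{(u,z)\in\mathcal U\times(H\oplus\Lambda H)\mid(r(u),z)\in\mathcal N'\}.$$
Its inverse is given by the formulae $(y,h)=T_{r(u)}^{-1}(z)$ and $v=u-j(y)$. So $\Theta$ is an sc-diffeomorphism. Both $J\oplus\Lambda H$ and $J\oplus H\oplus\Lambda H$ are isomorphic to $H$. We have therefore embedded an open neighborhood of $M\times\{0\}$ in $M\times H$ as an open subset of $H$.

By Lemma \ref{pou} this neighborhood contains a tube $\{|h|_0<\varepsilon(y)\}$ with $\varepsilon:M\to(0,\infty)$ sc-smooth. The map
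\begin{equation}\label{tube}
(y,h)\mapsto\Bigl(y,\ \varepsilon(y)\,h\big/\sqrt{1+|h|_0^2}\Bigr)
\end{equation}
is an sc-diffeomorphism of $M\times H$ onto the tube. The proof of Theorem \ref{thmB} is complete. \hfill$\blacksquare$

\subsection{Engulfing}

In this section and the next, $|\cdot|$ and $\dist$ refer to level $0$, and \emph{smooth} means $C^\infty$ on level $0$. A map into an sc-Hilbert space $E$ is of \emph{finite type} if it is smooth and locally takes its values in a finite-dimensional subspace of $E_\infty$. Such a map is sc-smooth by (F3). We use flows only when their displacements are of finite type, so the classical theory of ordinary differential equations will suffice.

Let $V\subset E$ be open. By Lemma \ref{pou} there is a smooth function $\vartheta_V:V\to\R$ with
$$\vartheta_V(v)\ge|v|+1/\dist(v,E\setminus V),$$
where the distance to the empty set is $\infty$. A sequence on which $\vartheta_V$ is bounded is itself bounded, and its limit points lie in $V$. We put $E'=\R\oplus E\oplus\Lambda\R$ and denote by $B_R$ the closed ball of radius $R$ in $E'$.

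\begin{lem}\label{engulf}
Let $N\subset V$ be an open subset whose inclusion is a homotopy equivalence. Let $A\subset N$ be closed in $V$, and let $R>0$. Then there is an sc-diffeomorphism $h$ of $V\times E'$, homotopic to the identity, with the following properties.
\begin{itemize}
\item[(1)] $h$ is the identity on $A\times B_R$.
\item[(2)] $h(V\times B_R)\subset N\times E'$.
\item[(3)] There is a constant $c$ with $h(V\times B_\rho)\subset V\times B_{\rho+c}$ for all $\rho>0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose closed subsets $A_1,A_2$ of $V$ with $A\subset\inn A_1$, $A_1\subset\inn A_2$ and $A_2\subset N$.

\medskip\noindent\emph{Step 1: a homotopy into $N$.}
Let $Z$ be the mapping cylinder of the inclusion, obtained by attaching $N\times[0,1]$ to $V$ along $N\times\{1\}$. Then $N\times\{0\}$ is a strong deformation retract of $Z$, see \cite[Corollary 0.21]{Hat}. Choose a continuous function $\mu:V\to[0,1]$ which is $0$ on $A_2$ and $1$ near $V\setminus N$. The formula $v\mapsto(v,\mu(v))$ defines a continuous map $V\to Z$. We follow it by the deformation of $Z$ and by the projection to $V$. This gives a homotopy $d^0_t:V\to V$ with $d_0^0=\id$ and $d^0_1(V)\subset N$, which fixes $A_2$. We extend it to $t\in\R$ by constants.

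Apply Lemma \ref{approx} to $d^0_t(v)-v$ on $\R\times V$, with the tolerance
$$\min\bigl\{1,\ \dist(d^0_t(v),E\setminus V),\ \dist(d^0_1(v),E\setminus N)\bigr\}.$$
We obtain maps $d_t(v)=v+b(t,v)$ of $V$ into itself, with $b$ of finite type, such that
$$d_0=\id,\qquad d_t|A_2=\id,\qquad d_1(V)\subset N .$$

\medskip\noindent\emph{Step 2: a bounded closed embedding.}
With the functions $e_k$ of Section \ref{slide-sec}, the path $e(t)=(e_k(t))_k$ in $\Lambda\R$ is of finite type. It consists of unit vectors and tends weakly to $0$ as $t\to\infty$. Define
$$\iota:V\to E\oplus\Lambda\R,\qquad\iota(v)=\Bigl(v\big/\sqrt{1+|v|^2},\ e(\vartheta_V(v))\Bigr).$$
This map is sc-smooth and bounded. It has the smooth left inverse $q(z',z'')=z'/\sqrt{1-|z'|^2}$, which we regard as a map into $V$ defined on an open set $\Omega\supset\iota(V)$.

The image $\iota(V)$ is closed. Indeed, if $\iota(v_i)$ converges, then $\vartheta_V(v_i)$ is bounded. So $v_i$ is bounded, hence convergent, and its limit lies in $V$. We can therefore choose a smooth function $\chi$ on $E\oplus\Lambda\R$ which is $1$ on $\iota(V)$ and has its support in $\Omega$.

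\medskip\noindent\emph{Step 3: pushing.}
Choose a smooth positive function $\varepsilon$ on $V$ with $\varepsilon(v)<\dist(d_t(v),E\setminus V)$ for all $t\in[0,1]$. Choose a smooth function $\beta:\R\to[0,1]$ with $\beta(0)=1$ and support in $(-1,1)$. For $v\in V$ and $t\in[0,1]$ consider the vector field
$$\xi_{t,v}(y)=\beta\bigl(|y-d_t(v)|^2/\varepsilon(v)^2\bigr)\,\partial_tb(t,v)$$
on $E$. It vanishes outside $V$, and $t\mapsto d_t(v)$ is an integral curve. If $v\in A_2$, it vanishes identically.

Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R]$ and to $1$ on $[R+1,\infty)$. We write the points of $E'$ as $\zeta=(a,z)$, with $a\in\R$ and $z\in E\oplus\Lambda\R$. Put
$$\Xi_{t,\zeta}=\eta(a)\,\chi(z/a)\,\xi_{t,\,q(z/a)}$$
if $a>0$ and $z/a\in\Omega$, and $\Xi_{t,\zeta}=0$ otherwise. This vector field is smooth in all its variables. Locally in $\zeta$, and uniformly in $(t,y)\in[0,1]\times E$, it is bounded, Lipschitz in $y$, and takes its values in a finite-dimensional subspace of $E_\infty$.

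Hence its time-one map $\Psi_\zeta$ exists, and the maps $(y,\zeta)\mapsto\Psi_\zeta^{\pm1}(y)-y$ are of finite type. Since $\Psi_\zeta$ fixes $E\setminus V$ pointwise, it preserves $V$. Thus
$$\Psi(y,\zeta)=(\Psi_\zeta(y),\zeta)$$
is an sc-diffeomorphism of $V\times E'$. It is the identity where $a\le R$.

Next choose a smooth function $\kappa:V\to[0,1]$ which is $0$ on $A_1$ and $1$ on $V\setminus\inn A_2$, and define the shear
$$S(y,\zeta)=\bigl(y,\ \zeta+(R+1)\kappa(y)\,(1,\iota(y))\bigr).$$
Then $\Psi\circ S$ is the identity on $A_1\times B_R$.

We claim that $\Psi\circ S$ maps $V\times\{0\}$ into $N\times E'$. At the point $S(v,0)$ we have $a=(R+1)\kappa(v)$, and $z/a=\iota(v)$ whenever $a>0$. If $\kappa(v)=1$, then $\Xi_{t,\zeta}=\xi_{t,v}$, so $v$ is moved to $d_1(v)\in N$. If $\kappa(v)<1$, then $v\in A_2\subset N$ and $\Xi_{t,\zeta}=0$, so $v$ is not moved. The claim follows.

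\medskip\noindent\emph{Step 4: rescaling.}
The open set $\mathcal V=(\Psi\circ S)^{-1}(N\times E')$ contains $V\times\{0\}$ and $A_1\times B_R$. Cover $V$ by $\inn A_1$ and by open subsets of $V\setminus A$, in such a way that each member $O$ satisfies $O\times B_{\sigma_OR}\subset\mathcal V$ for some $\sigma_O\in(0,1]$. For $O=\inn A_1$ we take $\sigma_O=1$. Averaging these constants by a partition of unity gives a smooth function $\sigma:V\to(0,1]$ with $\sigma=1$ on $A$ and $\{y\}\times B_{\sigma(y)R}\subset\mathcal V$ for all $y$.

The map $h(y,\zeta)=\Psi\circ S(y,\sigma(y)\zeta)$ satisfies (1) and (2). It satisfies (3) because $\iota$ is bounded and $\Psi$ does not change $\zeta$. Each of its three factors is homotopic to the identity.
\end{proof}

\begin{prop}\label{exhaust}
Let $N_1\subset N_2\subset\cdots$ be open subsets of $V$ such that the closure of $N_k$ in $V$ lies in $N_{k+1}$, and such that every inclusion $N_k\to V$ is a homotopy equivalence. Let $N=\bigcup N_k$. Then there is an sc-diffeomorphism $\Phi:V\times E'\to N\times E'$ which, as a map into $V\times E'$, is homotopic to the identity.
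\end{prop}

\begin{proof}
Put $D_k=V\times B_k$ and $\Phi_0=\id$. We define $\Phi_k=h_k\circ\Phi_{k-1}$ inductively. By property (3) of the maps already chosen, there is a number $R_k\ge k$, larger than its predecessors, with $\Phi_{k-1}(D_k)\subset V\times B_{R_k}$. Let $h_k$ be given by Lemma \ref{engulf} for the open set $N_{k+1}$, the closure of $N_k$ in $V$, and the radius $R_k$. Then
\begin{equation}\label{stat}
h_l=\id\ \text{ on }N_k\times B_{R_k}\text{ for }l\ge k,\qquad\Phi_k(D_k)\subset N_{k+1}\times B_{R_{k+1}} .
\end{equation}
The inclusion follows from property (2) of $h_k$ and from the choice of $R_{k+1}$.

By \eqref{stat}, we have $\Phi_l=\Phi_k$ on $D_k$ for all $l\ge k$. The interiors of the $D_k$ cover $V\times E'$. So the limit $\Phi=\lim\Phi_k$ exists and is an injective local sc-diffeomorphism into $N\times E'$.

A given point $p\in N\times E'$ lies in some $N_k\times B_{R_k}$. Then $x=\Phi_{k-1}^{-1}(p)$ satisfies $\Phi_l(x)=p$ for all $l\ge k$, so that $\Phi(x)=p$. Hence $\Phi$ is surjective. Finally, $\Phi$ agrees with $h_1$ on the deformation retract $V\times\{0\}$, and is therefore homotopic to the identity.
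\end{proof}

\subsection{Homotopy Equivalences, Proof of Theorem \ref{thmC}}

By Theorem \ref{thmB} we have $X\times H\cong U$ and $Y\times H\cong V$ for open subsets $U,V\subset H$. Since $H\oplus H\cong H$, it suffices to prove the theorem for a homotopy equivalence $f:U\to V$. By Lemma \ref{approx} and a linear homotopy, we may assume that $f$ is of finite type.

Choose a smooth function $\varepsilon:U\to(0,1)$ with $\varepsilon(u)<\dist(f(u),H\setminus V)$. Let $V'=V\times H\times\R$. This is an open subset of $E=H\oplus H\oplus\R$, and $E\cong E'\cong H$ by Lemma \ref{basic}. For $0<\tau\le1$ consider the open subset
$$N(\tau)=\bigl\{(y,u,s)\in V\times U\times\R\ \big|\ |y-f(u)|^2+|s-\vartheta_U(u)|^2<\tau^2\varepsilon(u)^2\bigr\}$$
of $V'$. It is a tube around the image of the map $u\mapsto(f(u),u,\vartheta_U(u))$. As in \eqref{tube} we have $N(\tau)\cong U\times(H\oplus\R)$. Under this identification the inclusion $N(\tau)\to V'$ corresponds to $f$ up to homotopy, so it is a homotopy equivalence.

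Let a sequence $(y_i,u_i,s_i)\in N(\tau)$ converge in $V'$. Then $\vartheta_U(u_i)$ is bounded, so the limit of $u_i$ lies in $U$. It follows that the closure of $N(\tau)$ in $V'$ lies in $N(\tau')$ for $\tau<\tau'$.

Proposition \ref{exhaust} applies to the sets $N_k=N(1-2^{-k})$, whose union is $N(1)$. We obtain
$$U\times H\ \cong\ N(1)\times E'\ \cong\ V'\times E'\ \cong\ V\times H .$$
The middle map is homotopic to the inclusion. Hence the composition is homotopic to $f\times\id$. Conversely, since $H$ is contractible, an sc-diffeomorphism $X\times H\to Y\times H$ yields a homotopy equivalence $X\to Y$. This proves Theorem \ref{thmC}. \hfill$\blacksquare$

\subsection{Strong Bundles, Proofs of Theorem \ref{thmD} and Corollary \ref{corE}}

Cover $X$ by countably many strong bundle charts. The $i$-th chart identifies $W$, over an open set $O_i$, with the image of a family of projections of $O_i\triangleleft F_i$. Let $H$ be stable and contain all the $F_i$ as summands. We obtain strong bundle maps
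$$I_i:W|O_i\to O_i\triangleleft H,\qquad\Pi_i:O_i\triangleleft H\to W|O_i,\qquad\Pi_iI_i=\id .$$
After repeating charts if necessary, Lemma \ref{pou} provides a locally finite family of sc-smooth functions with $\supp\psi_i\subset O_i$ and $\sum\psi_i^2=1$. Then
$$I=(\psi_iI_i)_i:W\to X\triangleleft\Lambda H,\qquad\Pi(v)=\sum_i\psi_i\Pi_i(v_i)$$
are strong bundle maps with $\Pi I=\id$. Using $\Lambda H\cong H$, we have identified $W$ with the image of a family of projections $\pi_x:H\to H$ which is sc-smooth on $X\times H$ and on $X\times H^1$.

We claim that $(x,v)\mapsto(\pi_xv_n)_n$ is a strong bundle map of $X\triangleleft\Lambda H$. In a chart we may compose with the retraction, so that $x$ ranges over an open set. Proposition \ref{entry}(a) then shows that the map is sc-smooth on $X\times\Lambda H$ and on $X\times\Lambda(H^1)$. It also commutes with $w$.

By Lemma \ref{basic}(2), the map $v\mapsto(v,wv)$ identifies $(\Lambda H)^1$ with a subspace of $\Lambda(H^1)\oplus\Lambda H$ which is closed on every level and carries the induced filtration. An sc-smooth map with values in such a subspace is sc-smooth as a map into that subspace. Indeed, its derivatives take their values there, first in directions of level $1$ and then, by density, in all directions. So our map is also sc-smooth on $X\times(\Lambda H)^1$, and the claim follows.

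The formulae \eqref{sw1} and \eqref{sw2} now define an isomorphism of strong bundles $W\oplus(X\triangleleft\Lambda H)\to X\triangleleft\Lambda H$. This proves Theorem \ref{thmD}. \hfill$\blacksquare$

\medskip
We turn to Corollary \ref{corE}. The section $\hat f$ is regularizing because $f$ is. Let $(x_0,h_0)$ be a smooth point. By definition there is an $\ssc^+$-germ $s$ with $s(x_0)=f(x_0)$ such that $f-s$, in a suitable chart, has a filled version $g$ which is equivalent to a basic germ.

The pair $(s,h_0)$ is an $\ssc^+$-germ over $X\times H$. In the product chart centered at $(x_0,h_0)$, the section $\hat f-(s,h_0)$ has the filled version $g\times\id_H$. The product of a basic germ with the identity is a basic germ with the same contraction term. Hence $\hat f$ is Fredholm.

Its linearization at a zero $(x,0)$ is $f'(x)\oplus\id_H$, which gives the assertions about kernels and cokernels. Theorem \ref{thmD} trivializes the bundle of $\hat f$, and Theorem \ref{thmB} identifies the base $X\times H$ with an open subset of $H$. \hfill$\blacksquare$

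\section{Appendix}

The following two lemmata are standard. We include the proofs in order to fix the form in which we have used them.

\begin{lem}\label{pou}
Every open cover of an M-polyfold $X$ admits a countable, locally finite, sc-smooth partition of unity, each of whose supports lies in a member of the cover. If $X$ is an open subset of an sc-Hilbert space, the functions can be chosen to be $C^\infty$ on level $0$.
\end{lem}

\begin{proof}
In a chart, a smooth function of $|x-x_0|_0^2$ is $C^\infty$ on level $0$, hence sc-smooth by (F3). Since $X$ is metrizable and second countable, we find such functions $b_1,b_2,\ldots\ge0$, extended by zero, whose supports lie in members of the cover and for which the sets $\{b_i>0\}$ cover $X$.

Let $\chi\ge0$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put $b_i'=b_i\prod_{l<i}\chi(i\,b_l)$. Given $x$, let $i$ be the first index with $b_i(x)>0$. Then $b_i'(x)>0$, and $b'_l$ vanishes on a fixed neighborhood of $x$ for all large $l$. We normalize the $b_i'$ by their sum.
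\end{proof}

Averaging constants by such a partition of unity yields smooth functions which separate disjoint closed sets. It also yields smooth positive functions which satisfy given locally uniform upper or lower bounds.

\begin{lem}\label{approx}
Let $\Omega$ be an open subset of an sc-Hilbert space. Let $b^0:\Omega\to E_0$ be continuous and vanish on a closed set $Z$, and let $\delta:\Omega\to(0,\infty)$ be continuous. Then there is a map $b:\Omega\to E$ of finite type which vanishes on $Z$ and satisfies $|b-b^0|_0<\delta$.
\end{lem}

\begin{proof}
Cover $\Omega$ by the set $\{|b^0|_0<\delta\}$, labeled by $c=0$, and by the sets $\{|b^0-c|_0<\delta\}\setminus Z$, labeled by $c\in E_\infty$. Take a partition of unity $(\psi_i)$ as in Lemma \ref{pou}. Let $c_i$ be the label of a member which contains $\supp\psi_i$. Then $b=\sum\psi_ic_i$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

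\bibitem{BK} D. Burghelea and N. H. Kuiper, Hilbert manifolds, \emph{Ann. of Math.} 90 (1969), 379--417.

\bibitem{DD} J. Dixmier and A. Douady, Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres, \emph{Bull. Soc. Math. France} 91 (1963), 227--284.

\bibitem{EE} J. Eells and K. D. Elworthy, Open embeddings of certain Banach manifolds, \emph{Ann. of Math.} 91 (1970), 465--485.

\bibitem{FZW} B. Filippenko, Z. Zhou and K. Wehrheim, Counterexamples in scale calculus, \emph{Proc. Natl. Acad. Sci. USA} 116 (2019); arXiv:1807.02591.

\bibitem{Fr} U. Frauenfelder, First steps in the geography of scale Hilbert structures, arXiv:0910.3980.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem{Han} O. Hanner, Some theorems on absolute neighborhood retracts, \emph{Ark. Mat.} 1 (1951), 389--408.

\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

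\bibitem{He1} D. W. Henderson, Infinite-dimensional manifolds are open subsets of Hilbert space, \emph{Bull. Amer. Math. Soc.} 75 (1969), 759--762.

\bibitem{He2} D. W. Henderson, Micro-bundles with infinite-dimensional fibers are trivial, \emph{Invent. Math.} 11 (1970), 293--303.

\bibitem{He3} D. W. Henderson, Stable classification of infinite-dimensional manifolds by homotopy-type, \emph{Invent. Math.} 12 (1971), 48--56.

\bibitem{HWZ1} H. Hofer, K. Wysocki and E. Zehnder, A general Fredholm theory I: A splicing-based differential geometry, \emph{J. Eur. Math. Soc.} 9 (2007), 841--876.

\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder, Sc-smoothness, retractions and new models for smooth spaces, \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 665--788; arXiv:1002.3381.

\bibitem{HWZGW} H. Hofer, K. Wysocki and E. Zehnder, Applications of polyfold theory I: The polyfolds of Gromov--Witten theory, \emph{Mem. Amer. Math. Soc.} 248 (2017); arXiv:1107.2097.

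\bibitem{Ka} J. Kang, Local invariant for scale structures on mapping spaces, arXiv:1108.0327.

\bibitem{Kl} V. Klee, Some topological properties of convex sets, \emph{Trans. Amer. Math. Soc.} 78 (1955), 30--45.

\bibitem{Ma} B. Mazur, Stable equivalence of differentiable manifolds, \emph{Bull. Amer. Math. Soc.} 67 (1961), 377--384.

\bibitem{Mo} N. Moulis, \emph{Structures de Fredholm sur les vari\'et\'es hilbertiennes}, Lecture Notes in Math. 259, Springer, 1972.

\bibitem{To} H. Toru\'nczyk, Absolute retracts as factors of normed linear spaces, \emph{Fund. Math.} 86 (1974), 53--67.

\end{thebibliography}
\end{document}
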